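\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\met}{\mathscr R}
\newcommand{\Ext}{\mathscr E}
\newcommand{\Nb}{\mathscr N}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\rmin}{\operatorname{rmin}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

\title[Universality of spaces of Bartnik extensions]{Universality of spaces of Bartnik extensions and of positive scalar curvature metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

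\begin{document}

\begin{abstract}
We prove that every finite complex is a homotopy retract of a sublevel set of the ADM mass on the space of Bartnik extensions of some mean-convex ball. It is also a homotopy retract of the space of positive scalar curvature metrics on the three-ball with a suitable fixed boundary jet. In every dimension $n\ge3$ we find metrics that are concordant but not isotopic relative to the boundary. In contrast, the space of positive scalar curvature metrics with mean-convex faces and non-obtuse angles on a three-manifold with corners is empty or weakly contractible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bartnik \cite{Bar89} defined the mass of a compact Riemannian three-manifold $\Omega$ by a variational problem. One considers the asymptotically flat manifolds of non-negative scalar curvature that contain $\Omega$ and have no horizons, and takes the infimum of their ADM masses. Most work on this problem concerns the value of the infimum and the static metrics that should attain it; see \cite{And23} for a survey. Any approach through a flow, or through Morse theory, meets a more basic question. What is the topology of the sublevel sets of the mass?

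The same question arises in the study of spaces of positive scalar curvature (PSC) metrics. Gluing theorems, from Miao's \cite{Mia02} to those of B\"ar--Hanke \cite{BH23} and, in the presence of corners, Carlotto--Li \cite{CL23}, allow one to pass between manifolds with boundary and closed ones. In dimension three the resulting spaces have turned out to be very simple. After Marques' connectedness theorem \cite{Mar12}, Bamler and Kleiner \cite{BK19} proved that the space of PSC metrics on a closed three-manifold is empty or contractible. The same holds with mean-convex boundary, by Carlotto--Li \cite{CL21}, and with symmetry, by Chow--Li \cite{ChL21}. See \cite{HiL19} for asymptotically flat manifolds. In all these results the boundary metric is free to move, whereas in Bartnik's problem it is prescribed.

We show that prescribing it changes the answer completely. Our main result, Theorem \ref{thm:main}, states that \emph{every finite complex is a homotopy retract of a sublevel set of the mass}, for a suitable PSC ball $\Omega$ with strictly mean-convex boundary. This is true with or without the no-horizon condition. Its simplest consequence is Corollary \ref{cor:ball}: every finite complex is a homotopy retract of the space of PSC metrics on the three-ball with a suitable fixed jet along the boundary. So the theorem of Bamler and Kleiner has no relative version.

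The invariants come from an energy barrier. If the mass is small, nearly flat regions behave like rigid bodies in $\R^3$, which can move but cannot cross one another. We prove this in Section \ref{sec:rigid}, using the harmonic function inequality of Bray--Kazaras--Khuri--Stern \cite{BKKS22} and a variant of the level set argument of Dong--Song \cite{DS23}. In Section \ref{sec:mech} we assemble rigid bodies into a mechanism with a prescribed configuration space, in the tradition of Mn\"ev \cite{Mne88} and Kapovich--Millson \cite{KM02}. In Section \ref{sec:metrics} we tie the bodies into a single ball without restricting their motion; the local construction needed for this is in Appendix \ref{app:arc}. The closest precedent we know is the work of Anderson and Jauregui \cite{AJ19}, who used flat balls that touch themselves to show that the Bartnik mass need not be attained.

Two complements follow. The known classes in spaces of PSC metrics in high dimensions are typically detected by concordance invariants; see Frenck--Hertl \cite{FH26}. An energy barrier is not such an invariant. Theorem \ref{thm:conc} gives, for every $n\ge3$, PSC metrics on $S^{n-1}\times[0,1]$ that are concordant but not isotopic relative to the boundary. (On closed four-manifolds, such pairs were found by Ruberman \cite{Rub01} using gauge theory.) Finally, Theorem \ref{thm:corners} shows that non-obtuse corners create no topology: it extends the contractibility theorem of \cite{CL21} to three-manifolds with such corners.

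The scope of these results should be kept in mind. The boundaries in Corollary \ref{cor:ball} and Theorem \ref{thm:conc} are neither products nor mean-convex, so we do not decide the concordance problem for closed manifolds. We also make no claim about the variant of Bartnik's problem in which $\partial\Omega$ must be outer-minimizing.

\section{Nearly flat regions in a manifold of small mass}\label{sec:rigid}

We write $\delta$ for the Euclidean metric, $D_t\subset\R^n$ for the ball of radius $t$ about the origin, and $\jy=(1+|y|^2)^{1/2}$. Euclidean balls have boundary of mean curvature $H>0$. A smooth metric $g$ on $\R^n$ is \emph{asymptotically flat} if $R_g\in L^1$ and $\jy^{n-2+j}|\partial^j(g-\delta)|$ is bounded for $j\le3$. We topologize such metrics by these weighted norms and by smooth convergence on compact sets. The ADM mass is denoted by $m(g)$.

Until Section \ref{sec:conc} we take $n=3$. By \cite{Bar86}, an asymptotically flat metric has harmonic coordinate functions $u=(u^1,u^2,u^3):\R^3\to\R^3$ with $u-y=O(|y|^{1/4})$ and $du-I=O(|y|^{-3/4})$. They are unique up to additive constants, and $du$ depends continuously on $g$. The map $u$ need not be injective. If $R_g\ge0$, then
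\begin{equation}\label{eq:BKKS}
\int_{\R^3}\frac{|\nabla^2u^j|^2}{|\nabla u^j|}\,d\vol_g\le16\pi\,m(g),\qquad j=1,2,3.
\end{equation}
This is the inequality of \cite{BKKS22}. It holds on the whole manifold, whether or not there are horizons, because $H_2(\R^3)=0$; see \cite[Theorem 2.4]{KKL21}.

Let $Q=Q_g$ be the Hilbert--Schmidt norm of the matrix $\big(g(\nabla u^j,\nabla u^k)-\delta^{jk}\big)$. This function tends to zero at infinity and is smooth where it is positive.

\begin{lemma}\label{lem:volume}
There is a universal constant $C$ with the following property. Let $g$ be asymptotically flat, with $R_g\ge0$ and mass $m$, and let $0<\tau\le1/4$. Then:
\begin{enumerate}[(1)]
\item $\vol_g\{|Q-\tau|<\tau/2\}\le C\tau^{-6}m^3$;
\item the set of points with at least two preimages under $u$ in $\{Q<\tau\}$ has Lebesgue measure at most $C\tau^{-6}m^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
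On $\{Q\le1/2\}$ the singular values of $du$ lie between $1/2$ and $2$. Hence \eqref{eq:BKKS} gives
\begin{equation}\label{eq:Qenergy}
\int_{\{0<Q\le1/2\}}|\nabla Q|^2\le Cm.
\end{equation}
For a regular value $t\in(0,1/2)$ of $Q$, let $A(t)$ be the area of $\{Q=t\}$, and let $N_t(z)$ be the number of preimages of $z$ in $\{Q<t\}$. Then $N_t=1$ outside a compact set.

The sign of $\det du$ is locally constant on $\{Q\le1/2\}$. The area formula and Stokes' theorem therefore give $|\int N_t\dv Z|\le CA(t)\sup|Z|$ for every compactly supported vector field $Z$. Since $N_t$ takes integer values, the Euclidean Sobolev inequality for $BV$ functions yields
\begin{equation}\label{eq:mult}
\int|N_t-1|\le\int|N_t-1|^{3/2}\le CA(t)^{3/2}.
\end{equation}

For $0<s<\tau$ put
\[
V(s)=\vol_g\{|Q-\tau|<s\},\qquad e(s)=\int_{\{|Q-\tau|=s\}}|\nabla Q|.
\]
For almost every $s$, the area formula and \eqref{eq:mult} give
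\[
V(s)\le C\int(N_{\tau+s}-N_{\tau-s})\le C\big(A(\tau+s)+A(\tau-s)\big)^{3/2}.
\]
By the coarea formula and Cauchy--Schwarz, $(A(\tau+s)+A(\tau-s))^2\le e(s)V'(s)$. Thus $V^{4/3}\le CeV'$ almost everywhere. If $V(\tau/2)>0$, then \eqref{eq:Qenergy} and the monotonicity of $V$ imply
\[
\frac\tau2\le C\Big(\int_{\tau/2}^\tau e\Big)^{1/2}\Big(\int_{\tau/2}^\tau V^{-4/3}V'\Big)^{1/2}\le Cm^{1/2}V(\tau/2)^{-1/6}.
\]
This proves (1).

Next, $\int_\tau^{3\tau/2}A\le(CmV(\tau/2))^{1/2}\le C\tau^{-3}m^2$. So some regular value $t\in(\tau,3\tau/2)$ has $A(t)\le C\tau^{-4}m^2$. As $N_\tau\le N_t$, assertion (2) follows from \eqref{eq:mult}.
\end{proof}

Let $B_0,\dots,B_N\subset\R^3$ be disjoint, compact, connected, smooth domains, with chosen interior points $o_i$. Let $\Aff$ be the group of invertible affine maps of $\R^3$. If $Q_g(o_i)<1$ for all $i$, the maps $L_i(y)=u(o_i)+du_{o_i}(y-o_i)$ belong to $\Aff$. In that case we define the \emph{position of the bodies} by
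\[
\mathbf L(g)=(L_0^{-1}L_1,\dots,L_0^{-1}L_N)\in\Aff^N.
\]
It does not depend on the additive constants in $u$, and it is continuous in $g$. For $\sigma\in\Aff^N$ we always set $\sigma_0=\mathrm{id}$.

\begin{proposition}\label{prop:rigid}
Let $g_k$ be asymptotically flat metrics with $R_{g_k}\ge0$ and $m(g_k)\to0$. Suppose that $g_k\to\delta$ in $C^3(B_i)$ and that $Q_{g_k}(o_i)\le1/4$, for every $i$. Then $Q_{g_k}(o_i)\to0$. If moreover $\mathbf L(g_k)\to\sigma$, then each $\sigma_i$ is an isometry, and the sets $\sigma_i(B_i)$ have pairwise disjoint interiors.
\end{proposition}

\begin{proof}
We may pass to subsequences freely. Let $u_k$ be the harmonic coordinates of $g_k$, normalized by $u_k(o_0)=0$. Fix $i$ and $j$, and let $c_k$ be the mean of $|\nabla u^j_k|^{1/2}$ on $B_i$. By \eqref{eq:BKKS} and the Poincar\'e inequality, $|\nabla u_k^j|^{1/2}-c_k\to0$ in $L^2(B_i)$.

The harmonic functions $v_k=(u_k^j-u_k^j(o_i))/(1+c_k)^2$ thus have gradients bounded in $L^1(B_i)$. By interior estimates they converge in $C^2_{loc}$ in the interior of $B_i$. The limit $v$ is affine by \eqref{eq:BKKS}, and $|\nabla v|^{1/2}=\lim c_k/(1+c_k)$. If $c_k\to\infty$ we would have $|\nabla v|=1$. We would also have $\nabla v(o_i)=0$, because $|\nabla u_k^j(o_i)|$ is bounded. Hence $c_k$ is bounded.

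It follows that $u_k-u_k(o_i)$ converges in $C^2_{loc}$ to an affine map. So $Q_{g_k}$ converges locally uniformly, in the interior of $B_i$, to a constant $q_i\le1/4$. If $q_i>0$, this contradicts Lemma \ref{lem:volume}(1) with $\tau=q_i$. Thus $q_i=0$, and the affine limit is an isometry.

Let $L$ be the limit of $u_k$ on $B_0$. If $\mathbf L(g_k)\to\sigma$, then $u_k\to L\sigma_i$ in the interior of $B_i$, so $\sigma_i$ is an isometry. Suppose that the interiors of two of the sets $\sigma_i(B_i)$ meet. Then for large $k$ some fixed ball is covered twice by the restriction of $u_k$ to $\{Q_{g_k}<1/4\}$. This contradicts Lemma \ref{lem:volume}(2).
\end{proof}

\section{Realizing a finite complex by a mechanism}\label{sec:mech}

From now on $X$ is a non-empty finite simplicial complex with a base point $x_0$. We identify vectors of $\R^3$ with translations.

We shall use the following result of Lawson and Michelsohn \cite[Theorem 3.1]{LM84}. In a Riemannian three-manifold, a $1$-handle can be attached to a strictly mean-convex domain, inside any neighborhood of a given arc, so that the enlarged domain is strictly mean-convex.

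\begin{proposition}\label{prop:mech}
There are disjoint strictly mean-convex smooth domains $B_0,\dots,B_N\subset\R^3$, each diffeomorphic to a closed ball, an embedding $a:X\to(\R^3)^N\subset\Aff^N$, and a compact neighborhood $\Nb\subset\Aff^N$ of $a(X)$ that retracts onto $a(X)$, with the following properties (where $a_0=0$).
\begin{enumerate}[(1)]
\item There is a continuous family $(\Phi_x)_{x\in X}$ of diffeomorphisms of $\R^3$, supported in a fixed ball, such that $\Phi_x(y)=y+a_i(x)$ on a fixed neighborhood of $B_i$.
\item If $\sigma\in\partial\Nb$ consists of isometries, then the interiors of two of the sets $\sigma_i(B_i)$ meet.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: constraints.} After a barycentric subdivision, $X$ is a flag complex. If its vertices are $1,\dots,\ell$, then
\[
X=\Big\{x\in\R^\ell:\ x_i\ge0,\ \ \sum x_i=1,\ \ \min(x_i,x_j)\le0\ \text{ if $i\ne j$ are not adjacent}\Big\}.
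\]

We encode these conditions by constraints on orientation-preserving isometries $\sigma_i$, one for each body. Body $0$ is the \emph{ground}. A \emph{stop} between distinct bodies $i$ and $j$, at a point $p$, is a condition
\begin{equation}\label{eq:stop}
\sigma_j^{-1}\sigma_i(p)\notin p+E.
\end{equation}
Here $E$ is either the wedge $\{y_1>0,\,y_2>0\}$ or an open half-space whose boundary is at distance at most $1$ from the origin. From stops we build three devices.

A \emph{joint} with normal $\nu$ consists of five stops. They require the affine function $f(y)=\langle\sigma_j^{-1}\sigma_i(y)-y,\nu\rangle$ to be non-negative at the vertices of a tetrahedron and non-positive at its barycenter. This is equivalent to $f\equiv0$.

A \emph{slider} is a body with two joints to the ground, with normals $e_1-e_2$ and $e_2-e_3$. Its isometry moves every point parallel to $(1,1,1)$ and preserves orientation. It is therefore a translation by $t(1,1,1)$. We call $t$ the value of the slider, and regard the ground as a slider of value $0$.

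A \emph{stage} is a body with joints to three sliders, with normals $e_1,e_2,e_3$ respectively. If the sliders have values $t_1,t_2,t_3$, the stage is translated by $(t_1,t_2,t_3)$.

Take sliders with values $x_1,\dots,x_\ell,s_1,\dots,s_\ell$, and put $s_0=0$. Impose $x_i\ge0$, $s_\ell\ge1$ and $s_\ell\le1$ by stops with the ground. Impose $s_k=s_{k-1}+x_k$ by a stage for $(s_{k-1},x_k,s_k)$, having a joint to the ground with normal $(1,1,-1)$. For non-adjacent $i,j$, take a stage for $(x_i,x_j,0)$ and a wedge stop with the ground.

The solutions of all these constraints are exactly the tuples of translations $a(x)$, $x\in X$, where $a$ is linear and injective and $a_i(x)\in[0,1]^3$. This holds wherever the points $p$ and the tetrahedra are placed.

\smallskip
\textbf{Step 2: layout.} For each stop, choose a unit vector $d$ and a narrow open round cone $\Gamma$ about $d$ such that $E-\Gamma\subset E$. For a half-space $d$ is the outer normal, and for the wedge $d=-(e_1+e_2)/\sqrt2$.

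Choose distinct points $p$ for all the stops, and a further point $o_i$ for each body. For the stop \eqref{eq:stop}, draw an arc from $p$ to $o_i$ that starts in the direction $d$, and an arc from $p$ to $o_j$ that starts in the direction $-d$. Take all arcs straight near their ends, and disjoint except at common endpoints.

Now dilate this picture by a large factor. We may then assume that the marked points are at least $100$ apart, and that the ball of radius $50$ about each of them meets only the straight segments issuing from it. We may also assume that, outside the balls $p+D_{10}$, arcs of different bodies are at least $5$ apart.

\smallskip
\textbf{Step 3: bodies.} For the stop \eqref{eq:stop}, give body $i$ the open convex piece $p+(\Gamma\cap D_{10})$, and give body $j$ the piece $p+(E\cap D_{10})$. If a vector $b$ is not in $E$, then $(b+\Gamma)\cap E=\emptyset$. Hence, for $x\in X$, even the untruncated sets $p+\Gamma+a_i(x)$ and $p+E+a_j(x)$ are disjoint.

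The polyhedron $a(X)$ is a retract of a small compact neighborhood $\Nb$ in $\Aff^N$. We can assume that every $\sigma\in\Nb$ preserves orientation and satisfies $|\sigma_j^{-1}\sigma_i(p)-p|<3$ at every stop. A tuple of isometries in $\partial\Nb$ does not belong to $a(X)$, so it violates some stop. The tip of one piece then lies inside the other, and the two pieces overlap.

These tuples form a compact set. We can therefore replace each piece by a slightly smaller compact, smooth, strictly convex body, so that for each such tuple the interiors of two pieces still meet. We arrange that the new pieces contain $p+5d$ and $p-5d$ respectively.

Give body $i$ the unit ball about $o_i$, together with the portions of its arcs that join this ball to its pieces. Near $p$ these portions lie in $p+\Gamma$ or $p+E$ respectively. By Step 2, the resulting compact sets are disjoint after translation by the $a_i(x)$, for every $x\in X$. Thickening the arcs to sufficiently thin handles gives strictly mean-convex balls $B_i$ with the same property, and (2) holds. We replace $B_i$ by $B_i+a_i(x_0)$, and adjust $o_i$, $a$ and $\Nb$ accordingly, so that the $B_i$ themselves are disjoint.

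It remains to prove (1). The translations by $a_i(x)$ form a family of embeddings of a union of slightly larger balls. This family is homotopic to the constant inclusion: shrink each ball within itself into $o_i+D_1$, scale the translations to zero, and undo the shrinking. The parametrized isotopy extension theorem now gives $\Phi_x$.
\end{proof}

\section{Prescribing the metric on moving bodies}\label{sec:metrics}

Fix a smooth even function $\varphi_0$ with $\varphi_0(t)=|t|$ for $|t|\ge1$ and $\varphi_0''>0$ on $(-1,1)$. The regularized minimum
\[
\rmin_c(f_1,f_2)=\tfrac12\big(f_1+f_2-c\,\varphi_0((f_1-f_2)/c)\big)
\]
equals $\min(f_1,f_2)$ where $|f_1-f_2|\ge c$. It is strictly superharmonic if $f_1$ and $f_2$ are. We keep the data of Proposition \ref{prop:mech}.

\begin{lemma}\label{lem:w}
There is a continuous family $(w_x)_{x\in X}$ of smooth functions on $\R^3$, with $\Delta w_x<0$, such that $w_x\circ\Phi_x$ is independent of $x$ near $\bigcup B_i$, and $w_x=M\jy^{-1}$ outside a fixed ball for some constant $M>0$.
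\end{lemma}

\begin{proof}
Choose $\kappa>0$ so small that the $3\kappa$-neighborhoods of the bodies $B_i+a_i(x)$ are disjoint smooth balls, for every $x$. Consider the capacity potential of the union of their $\kappa$-neighborhoods. By compactness and the strong maximum principle, there is $c>0$ such that this potential is at most $1-5c$ outside the $2\kappa$-neighborhoods. Convolving it with a narrow Gaussian gives a smooth, strictly superharmonic function $G_x$, with values in $(0,1)$ and within $c$ of the potential.

For small $c'>0$, the function $\psi_i=1-2c-c'|y-o_i-a_i(x)|^2$ takes values in $[1-3c,1-2c]$ on the $i$-th $3\kappa$-neighborhood. Put $f_x=\rmin_c(G_x,\psi_i)$ there, and $f_x=G_x$ elsewhere. Then $f_x$ is smooth and strictly superharmonic, and it equals $\psi_i$ near the $i$-th body. Take $w_x=\rmin_c(f_x+1,M\jy^{-1})$ with $M$ large.
\end{proof}

Choose $\rho$ so large that the bodies lie in $D_{\rho-1}$, and that $\Phi_x=\mathrm{id}$ and $w_x=M\jy^{-1}$ outside $D_{\rho-1}$. Put
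\[
K=B_0\cup\dots\cup B_N\cup\{|y|\ge\rho\}.
\]
Choose disjoint embedded arcs $c_0,\dots,c_N$, transverse to $\partial K$, each meeting $K$ only in two short terminal segments. For $i\ge1$ the arc $c_i$ joins $B_0$ to $B_i$, while $c_0$ joins $B_0$ to $\{|y|\ge\rho\}$.

\begin{proposition}\label{prop:family}
For every $\eta\in(0,1)$ there is a continuous family $(\iota(x))_{x\in X}$ of asymptotically flat PSC metrics such that:
\begin{enumerate}[(1)]
\item $\iota(x)$ is independent of $x$ on a neighborhood of $K\cup c_0\cup\dots\cup c_N$;
\item $m(\iota(x))<\eta$ and $\|\iota(x)-\delta\|_{C^3(B_i)}<\eta$;
\item $Q_{\iota(x)}(o_i)<\eta$, and $\mathbf L(\iota(x))$ is within $\eta$ of $a(x)$;
\item $(\R^3,\iota(x))$ contains no closed immersed minimal surface.
\end{enumerate}
\end{proposition}

\begin{proof}
For small $\e>0$, the metrics $h_x=(1+\e w_x)^4\delta$ are asymptotically flat and PSC, with mass $2\e M$. The family $\Phi_x^*h_x$ is independent of $x$ near $K$.

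Apply Lemma \ref{lem:arc} to this family along each arc. We obtain diffeomorphisms $\Psi_x$, equal to the identity near $K$, and PSC metrics, which we write as $\Phi_x^*h_x^r$, such that
\[
\iota(x)=(\Phi_x\Psi_x)^*h^r_x
\]
satisfies (1). The tensor $h_x^r-h_x$ is supported in $D_\rho$ and vanishes near $\Phi_x(K)$. Let $d$ be the distance to the arcs $\Phi_x\Psi_x(c_i)$. As $r\to0$ with $\e$ fixed, we have, uniformly in $x$,
\begin{equation}\label{eq:small}
|h_x^r-h_x|=o(1),\qquad|\partial(h_x^r-h_x)|\le\frac{Cr}{r+d}+o(1).
\end{equation}
We choose first $\e$ and then $r$ small. Property (2) is clear.

As $\e\to0$, the differential of the harmonic coordinates of $h_x$ tends to $I$, uniformly in $x$. The harmonic coordinates of $h_x^r$ differ from those of $h_x$ by the decaying solution $v$ of an equation $\Delta_{h_x^r}v=\dv F$, where $F$ is supported in $D_\rho$ and $|F|=o(1)$. So the Dirichlet energy of $v$ tends to zero with $r$. Since $v$ is $h_x$-harmonic on the translated bodies, $dv\to0$ at the points $o_i+a_i(x)$. Composing with $\Phi_x\Psi_x$ gives (3).

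For (4) it suffices to find a vector field whose $h^r_x$-divergence along every $2$-plane is positive. For $h_x$, the position field $y$ has divergence $2+4y\cdot\nabla\log(1+\e w_x)\ge3/2$ along every plane. By \eqref{eq:small}, its divergence for $h_x^r$ is at least $1-C_1r/(r+d)$, for a constant $C_1$ independent of $r$. This is at least $1/2$ where $d\ge r_1:=2C_1r$.

Prolong the arcs slightly, let $\bar d$ be the distance to the prolonged arcs, and put
\[
Z=\vartheta\,\nabla\Big(r_1\sqrt{r_1^2+\bar d^{\,2}}\Big).
\]
Here $\vartheta$ is a cutoff, independent of $r$, which equals $1$ near the original arcs and is supported where $\bar d^{\,2}$ is smooth. Then $|Z|\le r_1$. Up to an error $o(1)$, the Euclidean derivative of $Z$ is bounded, symmetric and non-negative, and where $d\le r_1$ it is at least $2^{-3/2}$ on the planes normal to the arcs. Every $2$-plane contains a normal direction. Since $h_x^r$ has bounded first derivatives and is conformal to $\delta$ up to $o(1)$, the divergence of $Z$ along any plane is at least $-o(1)$ everywhere, and at least $1/3$ where $d\le r_1$. Thus $y+4C_1Z$ has the required property.
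\end{proof}

\section{The main result and its proof}\label{sec:main}

Let $\Omega\subset\R^3$ be a compact smooth domain with a metric $g_\Omega$. We write $\Ext_\mu(\Omega)$ for the space of asymptotically flat metrics $g$ on $\R^3$ such that
\[
g|_\Omega=g_\Omega,\qquad R_g\ge0,\qquad m(g)<\mu.
\]
We write $\Ext^\circ_\mu(\Omega)$ for the subspace of metrics without closed minimal surfaces. Recall that $X$ is a \emph{homotopy retract} of a space $Y$ if there are maps $X\to Y\to X$ whose composition is homotopic to the identity.

\begin{theorem}\label{thm:main}
For every non-empty finite complex $X$ there is $\mu>0$ with the following property. Given $m_0\in(0,\mu)$, there exist a PSC three-ball $(\Omega,g_\Omega)$ with strictly mean-convex boundary, and continuous maps
\[
\iota:X\longrightarrow\Ext^\circ_{m_0}(\Omega),\qquad\pi:\Ext_\mu(\Omega)\longrightarrow X,
\]
such that $\pi\circ\iota$ is homotopic to the identity. In particular, $X$ is a homotopy retract of both $\Ext_t(\Omega)$ and $\Ext^\circ_t(\Omega)$, for every $t\in[m_0,\mu]$.
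\end{theorem}

\begin{proof}
Take $B_i$, $a$ and $\Nb$ from Proposition \ref{prop:mech}.

\smallskip
\textbf{Step 1: the barrier.} Let $\mathscr A_\mu$ be the space of asymptotically flat metrics with $R_g\ge0$, $m(g)<\mu$ and $\|g-\delta\|_{C^3(B_i)}<\mu$ for all $i$. Consider its closed subset
\[
\mathscr U=\{g\in\mathscr A_\mu:\ Q_g(o_i)\le1/4\text{ for all }i,\ \ \mathbf L(g)\in\Nb\}.
\]
We claim that, if $\mu$ is small, every $g\in\mathscr U$ satisfies $Q_g(o_i)<1/4$ for all $i$ and $\mathbf L(g)\notin\partial\Nb$.

Otherwise there are counterexamples $g_k$ with $\mu_k\to0$. By Proposition \ref{prop:rigid} we have $Q_{g_k}(o_i)\to0$, so $\mathbf L(g_k)\in\partial\Nb$ for large $k$. A subsequence converges to some $\sigma\in\partial\Nb$. By the same proposition, $\sigma$ consists of isometries and the sets $\sigma_i(B_i)$ have disjoint interiors. This contradicts Proposition \ref{prop:mech}(2).

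Fix such a $\mu$. Then $\mathscr U$ is open and closed in $\mathscr A_\mu$. On $\mathscr U$, let $\pi$ be the composition of $\mathbf L$ with the retraction $\Nb\to a(X)\cong X$. On the complement of $\mathscr U$, let $\pi=x_0$. This defines a continuous map $\pi:\mathscr A_\mu\to X$.

\smallskip
\textbf{Step 2: the ball.} Take $\iota$ from Proposition \ref{prop:family}, with $\eta<m_0$ small. By properties (2) and (3) there, $\iota(X)\subset\mathscr U$ and $\pi\circ\iota$ is uniformly close to the identity of $X$. It is therefore homotopic to the identity.

For small $\eta$, the $B_i$ are strictly mean-convex for $\iota(x_0)$. Attach thin mean-convex handles to them along $c_1,\dots,c_N$, inside the neighborhood on which $\iota(x)$ is independent of $x$. The result is a strictly mean-convex ball $\Omega$. With $g_\Omega=\iota(x_0)|_\Omega$ we have
\[
\iota(X)\subset\Ext^\circ_{m_0}(\Omega)\subset\Ext_\mu(\Omega)\subset\mathscr A_\mu,
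\]
which completes the proof.
\end{proof}

\begin{remark}
The map $\pi$ is invariant under compactly supported diffeomorphisms that fix $\Omega$ pointwise. Hence the theorem also holds for the quotient spaces by this group.
\end{remark}

\section{Some consequences}\label{sec:cons}

For a compact manifold $W$ with a PSC metric $b$, let $\met^+(W,b)$ be the space of PSC metrics that agree with $b$ to infinite order along $\partial W$, with the smooth topology.

\begin{corollary}\label{cor:ball}
For every non-empty finite complex $X$ there is a PSC metric $b$ on the closed three-ball $W$ such that $X$ is a homotopy retract of $\met^+(W,b)$. The same holds for the subspace of metrics equal to $b$ near $\partial W$.
\end{corollary}

\begin{proof}
Join $\Omega$ to $\{|y|\ge\rho\}$ by a thin handle along $c_0$, and let $W$ be the closure of the complement. In $S^3=\R^3\cup\{\infty\}$ we have removed a smooth ball, so $W$ is a ball by Alexander's theorem. Put $b=\iota(x_0)|_W$. Each $\iota(x)$ equals $b$ near $\partial W$. Extension by $\iota(x_0)$ does not change the mass, so it maps $\met^+(W,b)$ continuously into $\Ext_\mu(\Omega)$. Now compose with $\pi$.
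\end{proof}

For example, such a space can have arbitrarily many components, and any finitely presented group can occur as a retract of its fundamental group.

The next statement rules out solving Bartnik's problem by a mass-decreasing flow that takes all initial data to the same limit.

\begin{corollary}
For every $\Lambda>1$ there is a strictly mean-convex PSC ball with two extensions that have the same mass $m>0$ and no closed minimal surfaces, such that every path of extensions with $R\ge0$ joining them contains a metric of mass at least $\Lambda m$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to a space $X$ with two points, and take $m_0=\mu/\Lambda$. Both metrics $\iota(x)$ have mass $2\e M$.
\end{proof}

\section{Concordance and isotopy relative to the boundary}\label{sec:conc}

Two metrics $g_\pm\in\met^+(W,b)$ are \emph{concordant relative to the boundary} if there is a PSC metric on $W\times\R$ that equals $b+dt^2$ near $\partial W\times\R$, and equals $g_\pm+dt^2$ for $\pm t$ large.

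\begin{theorem}\label{thm:conc}
Let $n\ge3$ and $W=S^{n-1}\times[0,1]$. There are rotationally symmetric PSC metrics $b$ and $b'$ on $W$, equal near $\partial W$, which are concordant relative to the boundary but lie in different components of $\met^+(W,b)$.
\end{theorem}

In the example, a nearly flat ball is exposed in one metric and hidden behind a small neck in the other. An isotopy would have to pass through a large horizon, and there is not enough mass for one. A concordance can gather the missing mass from a long stretch of the $t$-axis.

We use the Riemannian Penrose inequality in the following form. Let $g$ be asymptotically flat on $\R^n$ with $R_g\ge0$. Let $E$ be a bounded set whose boundary is locally area-minimizing and is its own outermost minimizing enclosure. Then
\begin{equation}\label{eq:Penrose}
|\partial E|_g\le|S^{n-1}|\,(2m(g))^{\frac{n-1}{n-2}}.
\end{equation}
This is due to Bray \cite{Bra01} for $n=3$, Bray--Lee \cite{BL09} for $n\le7$, and Bi--Zhu \cite[Theorem 1.2]{BZ26} in general.

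\begin{proof}[Proof of Theorem \ref{thm:conc}]
Let $w>0$ be the decaying radial solution of $-\Delta w=\jy^{-n-1/2}$ on $\R^n$. It satisfies $|\partial^jw|\le C_j\jy^{2-n-j}$. For small $\e>0$ put $U=1+\e w\le2$ and $b=U^{4/(n-2)}\delta$, so that $m(b)=O(\e)$.

We shall take $W=\{1\le|y|\le3\rho\}$ with $\rho$ large. Elements of $\met^+(W,b)$ are extended by $b$ to all of $\R^n$.

\smallskip
\textbf{Step 1: a gap.} For $g\in\met^+(W,b)$, let $A(g)$ be the least perimeter of a bounded set containing $D_{1/2}$. This is a continuous function of $g$. Let $E$ be the outermost minimizer, and let $V(t)$ be the Euclidean volume of $D_t\setminus E$.

On $D_1$ the metric $g=b$ is uniformly equivalent to $\delta$. Comparing $E$ with $E\cup D_t$ and using the isoperimetric inequality, we get $V^{(n-1)/n}\le C_nV'$ for almost every $t<1$. Hence either $V(3/4)=0$ or $V(1)\ge c_n$.

In the second case, the relative isoperimetric inequality in $D_1$ gives $A(g)\ge2A_0$ for a constant $A_0=A_0(n)>0$. In the first case $\partial E$ does not touch the obstacle, so \eqref{eq:Penrose} applies and gives $A(g)<A_0$ once $\e$ is small. Thus $\{A<A_0\}$ is open and closed in $\met^+(W,b)$, whatever the value of $\rho$. Since $b\ge\delta$, we may take $A_0$ so small that $A(b)\ge2A_0$. We fix $\e$ from now on.

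\smallskip
\textbf{Step 2: hiding the ball.} For $a\in(0,1]$ put $\alpha=a^{1-n/2}$ and $U_a(y)=\alpha U(y/a)$. Choose a smooth family of radial diffeomorphisms $\phi_a$, equal to $y\mapsto ay$ on $D_2$ and to the identity outside $D_3$, with $\phi_1=\mathrm{id}$. If a positive function $F$ equals $U_a$ on $D_{2a}$, then $\phi_a^*(F^{4/(n-2)}\delta)=b$ on $D_2$.

Let $\chi$ be a cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Fix a small value $a=a_*$. The function
\[
Z=U+2^n\alpha^{-1}\chi(2|y|)\,|y|^{2-n}
\]
is then strictly superharmonic away from the origin. On $D_{2a}$ we have $Z\ge4\alpha\ge U_a+1$. For $|y|\ge\sqrt a$ we have $Z\le2+2^n\le U_a-1$. So $F_*=\rmin_1(U_a,Z)$ is smooth and strictly superharmonic, equals $U_a$ on $D_{2a}$, and equals $U$ outside $D_1$. Put
\[
b'=\phi_{a_*}^*\big(F_*^{4/(n-2)}\delta\big).
\]
This metric equals $b$ on $D_2$ and outside $D_3$. The sphere $|y|=\sqrt{a_*}$ shows that $A(b')<A_0$ when $a_*$ is small. By Step 1, $b$ and $b'$ lie in different components.

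The two metrics are, however, joined by a path along which the mass is unrestricted. Put $\zeta=1-\rmin_{1/2}(1,2^n|y|^{2-n})$. This function is subharmonic and vanishes on $D_2$. The functions $F_a=U_a-(\alpha-1)\zeta$ are positive, tend to $1$ at infinity, and equal $U_a$ on $D_2$. Also $F_1=U$.

Let $a$ decrease from $1$ to $a_*$, and then interpolate linearly from $F_{a_*}$ to $F_*$. After pulling back by $\phi_a$ and reparametrizing, we get a smooth path $(g_s)_{s\in\R}$ with $g_s=b$ for $s\le-1$ and $g_s=b'$ for $s\ge1$. It satisfies $g_s=b$ on $D_2$, and
\[
R_{g_s}\ge2c\jy^{-n-1/2},\qquad|\partial_s^k\partial_y^j(g_s-b)|\le C\jy^{2-n-j}\quad(j+k\le2),
\]
for some constants $c,C>0$.

\smallskip
\textbf{Step 3: the concordance.} Write $z=(y,t)\in\R^{n+1}$. For large $r$ put
\[
G=b+\chi(|y|/r)\,(g_{t/r}-b)+dt^2.
\]
This metric has the required product form on $D_2\times\R$, for $|y|\ge2r$, and for $|t|\ge r$. The cutoff and the dependence on $t$ cause an error in the scalar curvature of at most $Cr^{-2}\jy^{2-n}$, supported in $\{|z|\le3r\}$. Where $\jy\le\sqrt r$, this error is less than $c\jy^{-n-1/2}$. Therefore
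\begin{equation}\label{eq:RG}
R_G\ge c\jy^{-n-1/2}-Cr^{-5/2}\,\mathbf 1_S,\qquad S=\{\jy\ge\sqrt r,\ |z|\le3r\}.
\end{equation}

We remove the negative term by a conformal change. Let
\[
\beta=n-\tfrac54,\qquad d=(r^2+|z|^2)^{1/2},\qquad v=r^{-1/4}(r/d)^\beta.
\]
Since $0<\beta<n-1$, the Euclidean Laplacian of $\R^{n+1}$ satisfies $-\Delta v\ge2c'v/d^2$ for some $c'>0$. Uniformly in $r$, we have $|G-\delta|\le C\jy^{2-n}$ and $|\partial G|\le C\jy^{1-n}$. Hence
\[
|\Delta_Gv-\Delta v|\le Cv\jy^{1-n}/d\le c'v/d^2+Cv\jy^{2-2n}.
\]
As $2n-2\ge n+1/2$, it follows that
\[
-\Delta_Gv\ge c'v/d^2-Cr^{-1/4}\jy^{-n-1/2}.
\]
On $S$ the first term is comparable to $r^{-9/4}$, which dominates $r^{-5/2}$.

Let $\theta(y)$ be a cutoff equal to $0$ on $D_2$ and to $1$ outside $D_3$. On $D_3\times\R$ we have $\Delta_G(\theta v)=O(r^{-1/4})$. Let $\mathcal L=-\frac{4n}{n-1}\Delta_G+R_G$ be the conformal Laplacian. By \eqref{eq:RG}, $\mathcal L(1+\theta v)>0$ everywhere if $r$ is large. Fix such an $r$.

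Finally put $\tilde v=\chi(|z|/\rho)\,\theta v$ with $\rho>3r$. On $\{|z|\ge\rho\}$ we have $R_G\ge c\jy^{-n-1/2}$. On $\{\rho\le|z|\le2\rho\}$, the estimates above give
\[
|\Delta_G\tilde v|\le C(r)\big(\rho^{-\beta-2}+\rho^{-\beta}\jy^{-n-1/2}\big).
\]
Since $\beta+2>n+1/2$, we conclude that $\mathcal L(1+\tilde v)>0$ everywhere for large $\rho$. The metric $(1+\tilde v)^{4/(n-1)}G$ restricts to the desired concordance on $W\times\R$.
\end{proof}

\section{Three-manifolds with non-obtuse corners}\label{sec:corners}

We now let the boundary metric vary again, and allow corners. Let $P$ be a compact connected three-manifold with corners whose boundary is a union of embedded faces $F_1,\dots,F_k$. Thus an edge point lies in exactly two faces, and a vertex in exactly three.

Let $\met_\le(P)$ be the space of PSC metrics with $H\ge0$ on all faces and all dihedral angles at most $\pi/2$. Let $\met_<(P)$ be the subspace where these inequalities are strict.

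\begin{theorem}\label{thm:corners}
The spaces $\met_\le(P)$ and $\met_<(P)$ are either both empty or both weakly contractible.
\end{theorem}

We reduce this to the theorem of Chow and Li \cite[Theorem 1.1]{ChL21}: for a compact Lie group acting on a closed three-manifold, the space of invariant PSC metrics is empty or contractible. The reduction needs a version for families of the doubling constructions in \cite{GL80,CL23,HeL26}, and it must keep the other faces mean-convex throughout the deformation.

\begin{proof}
Consider a compact family of metrics $g$ in $\met_\le(P)$. All choices below are continuous in $g$, and all constants are uniform.

\smallskip
\textbf{Step 1: strict inequalities.} Let $x_i\ge0$ be a defining function of $F_i$. The angle between $F_i$ and $F_j$ is acute exactly when $g^{-1}(dx_i,dx_j)<0$.

We first find a function $f$ with positive inward normal derivative on every face. For each set $I$ of faces with a common point, choose functions $a_i$ such that $\sum_{i\in I}a_i\,g^{-1}(dx_i,dx_l)=1$ along $\bigcap_{i\in I}F_i$, for all $l\in I$. Put
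\[
f_I=\Big(\prod_{j\notin I}x_j^2\Big)\sum_{i\in I}a_ix_i.
\]
The differential of $f_I$ vanishes on the faces not in $I$. Its inward normal derivatives are positive at the points whose set of faces is exactly $I$. So $f=\sum_I\lambda_{|I|}f_I$ has the required property if $\lambda_1\gg\lambda_2\gg\lambda_3=1$.

Let $Y$ be a vector field that points strictly inward along all faces. For small $s>0$, the metric with inverse $e^{2sf}g^{-1}-s^2\,Y\otimes Y$ belongs to $\met_<(P)$. Hence the inclusion $\met_<(P)\subset\met_\le(P)$ is a weak equivalence, and we may assume that our family lies in $\met_<(P)$.

\smallskip
\textbf{Step 2: doubling one face.} Fix a collar $F\times[0,t_0]$ of a face $F$, in which the other faces are products. Put $u=|\nabla t|^{-1}$ and $\nu=u\nabla t$, so that $g^{-1}=h^{-1}+\nu\otimes\nu$, where $h$ is the metric of the slices. An adjacent face is defined by a function $\xi\ge0$ independent of $t$. For small $t_0$, the slices have mean curvature $H_t=-\dv\nu>0$, and $\nu(\xi)<0$ along $\{\xi=0\}$.

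For $\lambda\in[0,1]$ and small $\e>0$ define
\[
\varphi(t)=(1-\lambda)t+\lambda\e\varphi_0(t/\e),\qquad T(p,t)=(p,\varphi(t)),
\]
\[
g_\lambda=T^*g+(1-\varphi'^2)\,(u\circ T)^2\,dt^2.
\]
These are smooth metrics, and they equal $g$ when $\lambda=0$ or $t\ge\e$. Since $\varphi_0$ is even, $g_1$ extends smoothly by reflection to the double of $P$ along $F$.

For $t>0$, the map $T$ is an isometry from $g_\lambda$ to the metric with inverse $h^{-1}+v^2\,\nu\otimes\nu$, where $v=v(t)$ is defined by $v\circ\varphi=\varphi'$. Note that $(vv')\circ\varphi=\varphi''$. In this metric the lapse is $u/v$, and the second fundamental form of the slices is multiplied by $v$. By the Gauss and second variation formulae, its scalar curvature is
\[
v^2R_g+(1-v^2)\Big(R_h-\frac{2\Delta_hu}{u}\Big)+vv'\,\frac{2H_t}{u}.
\]
Its volume form is $v^{-1}d\vol_g$. With $J=(|\nabla^h\xi|^2+v^2\nu(\xi)^2)^{1/2}$, the mean curvature of $\{\xi=0\}$ is therefore
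\[
-v\dv_g\Big(\frac{\nabla^h\xi+v^2\nu(\xi)\nu}{vJ}\Big)=H^{(v)}-vv'\,\frac{\nu(\xi)\,|\nabla^h\xi|^2}{uJ^3}.
\]
Here $H^{(v)}$ is the value obtained by treating $v$ as a constant. It is smooth in $v\in[0,1]$, and $H^{(1)}$ is the original mean curvature.

Both curvatures are thus sums of two terms. The first is smooth in $v\in[0,1]$ and positive at $v=1$. The second is $vv'$ times a positive coefficient. So for $g_\lambda$, on $\{t\le\e\}$, both are at least
\[
c-C(1-\varphi')+c\varphi''=c-\lambda\Big(C\big(1-\varphi_0'(t/\e)\big)-\frac c\e\,\varphi_0''(t/\e)\Big).
\]
Where $C(1-\varphi_0')\ge c/2$, the function $\varphi_0''$ has a positive lower bound. Hence this expression is at least $c/2$ when $\e$ is small.

It remains to check the angles. Two faces adjacent to $F$, defined by $\xi$ and $\tilde\xi$, still meet at an acute angle. Indeed $\nu(\xi)\nu(\tilde\xi)>0$, so
\[
h^{-1}(d\xi,d\tilde\xi)+v^2\nu(\xi)\nu(\tilde\xi)\le g^{-1}(d\xi,d\tilde\xi)<0.
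\]
Along $F$ itself, the mean curvature is $\varphi'(0)H_{\varphi(0)}\ge0$, and $g_\lambda^{-1}(dt,d\xi)=\varphi'(0)\,\nu(\xi)/u\le0$. Thus $g_\lambda\in\met_\le(P)$ for all $\lambda$, and the double of $g_1$ satisfies the strict inequalities on the doubled manifold.

\smallskip
\textbf{Step 3: conclusion.} Repeat Step 2 for $F_1,\dots,F_k$ in turn, using collars invariant under the reflections already introduced. The deformations are then invariant. The faces already treated stay totally geodesic and orthogonal to all the others, so the restrictions to $P$ stay in $\met_\le(P)$.

At the end, our family has been deformed to the restriction of a family of $\mathbb Z_2^k$-invariant PSC metrics on a closed three-manifold. By \cite{ChL21}, that family is null-homotopic through invariant PSC metrics. Restricting the null-homotopy to $P$ completes the proof.
\end{proof}

\appendix

\section{Freezing a family of metrics along an arc}\label{app:arc}

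The next lemma is in the spirit of Gromov's local flexibility principle \cite{BH22}, which requires the metrics to agree to first order along the arc. In codimension two, a logarithmic potential removes that requirement; compare the constructions in \cite{KX25}.

\begin{lemma}\label{lem:arc}
Let $(g_x)_{x\in X}$ be a continuous family of PSC metrics on $\R^3$, independent of $x$ near a closed smooth domain $K$. Let $c$ be a compact embedded arc, transverse to $\partial K$, which meets $K$ exactly in two terminal segments. Then there are a continuous family of diffeomorphisms $\Psi_x$ and, for each small $r>0$, a continuous family of PSC metrics $g_x^r$, such that:
\begin{enumerate}[(1)]
\item $\Psi_x=\mathrm{id}$ and $g_x^r=g_x$, both near $K$ and outside a prescribed neighborhood of $c$;
\item $\Psi_x^*g_x^r$ is independent of $x$ near $K\cup c$;
\item if $d$ is the distance to $\Psi_x(c)$, then $|g_x^r-g_x|=o(1)$ and $|\partial(g_x^r-g_x)|\le Cr/(r+d)+o(1)$ as $r\to0$, uniformly in $x$.
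\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: matching the metrics at the points of $c$.} We first equalize the lengths. Choose a short subarc outside $K$ near which $g_x$ is independent of $x$. In Fermi coordinates, replace it by the curve
\[
s\mapsto\big(s,\ \lambda k^{-1}\beta(s)\sin ks,\ 0\big),\qquad0\le\lambda\le\Lambda,
\]
where $\beta$ is a bump function. As $k\to\infty$, its length converges in $C^1([0,\Lambda])$ to
\[
\lambda\mapsto\frac1{2\pi}\int\!\!\int_0^{2\pi}\sqrt{1+\lambda^2\beta(s)^2\cos^2\omega}\ d\omega\,ds.
\]
This function is unbounded and has positive derivative for $\lambda>0$. Take $\Lambda$ large, and then $k$ large. We can then choose $\lambda(x)\in[1,\Lambda]$ continuously so that the $g_x$-length of the modified arc is independent of $x$. By isotopy extension, we may pull back the metrics and assume that $c$ itself has this property.

Next we reparametrize $c$ so that the arclength functions of all the $g_x$ agree. This reparametrization is the identity near both terminal segments. Finally, apply the Gram--Schmidt process for $g_x$ to a $g_{x_0}$-orthonormal frame along $c$ whose first vector is tangent. The change of frame is triangular with positive diagonal, fixes the tangent vector, and is the identity near $K$.

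Both operations are linearly homotopic to the identity, so ambient isotopies realize them. Let $\Psi_x$ be the composition of the three diffeomorphisms. After pulling back by $\Psi_x$, we have $g_x=g_{x_0}$ at all points of $c$ and near $K$.

\smallskip
\textbf{Step 2: matching them near $c$.} Let $(s,z)$ be Fermi coordinates of $g_{x_0}$ along $c$, and put $d=|z|$. With $\chi$ as in Section \ref{sec:conc}, set
\[
g'_x=g_x+\chi(d/r)\,(g_{x_0}-g_x).
\]
Then $g'_x=g_{x_0}$ for $d\le r$. In these coordinates $|g'_x-\delta|\le Cd$ and $|\partial g'_x|\le C$.

The modification takes place over a compact interval $I$ of the $s$-axis, independent of $r$ and disjoint from $K$. On $S=\{s\in I,\ r\le d\le2r\}$ we have $R_{g'_x}\ge-C/r$. On the rest of a fixed tube about $c$, $R_{g'_x}$ has a positive lower bound independent of $r$.

Choose a cutoff $\theta$, independent of $r$ and $x$, which is supported in the tube and vanishes near $K$. Near $c$ we take it to depend only on $s$, and to equal $1$ for $s\in I$. For a constant $A>0$ put $f=-Ar\log(r^2+d^2)$. Then $f=o(1)$, and
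\[
-\Delta_zf=\frac{4Ar^3}{(r^2+d^2)^2},\qquad|\partial f|+d\,|\partial^2f|\le\frac{CArd}{r^2+d^2}.
\]
The last quantity bounds the difference between $\Delta_{g'_x}f$ and $\Delta_zf$. For $d\le r^{3/4}$ it is at most $Cr^{1/4}|\Delta_zf|$, and for $d\ge r^{3/4}$ it is at most $CAr^{1/4}$. Moreover $g'_x(\nabla\theta,\nabla f)=O(d\,|\partial f|)=O(r)$. Therefore
\[
-\Delta_{g'_x}(\theta f)\ge\frac{2A\theta r^3}{(r^2+d^2)^2}-o(1).
\]
On $S$ the first term is at least $2A/(25r)$. So for large $A$ and small $r$,
\[
-8\Delta_{g'_x}(\theta f)+R_{g'_x}(1+\theta f)>0.
\]
The metrics $(1+\theta f)^4g'_x$ are thus PSC, and they are independent of $x$ near $K\cup c$. Let $g^r_x$ be their push-forwards by $\Psi_x$. Properties (1) and (2) hold by construction, and (3) follows from the bounds on $g'_x$ and $f$.
\end{proof}

\end{document}
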